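\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib,algorithm,algpseudocode}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\test}{\texttt{test}}
\newcommand{\cE}{\mathcal{E}}

\title[Finite-sample confidence sets for causal orderings]{Finite-sample confidence sets for all causal orderings in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A confidence set of causal orderings records which causal structures remain plausible after seeing the data. The existing construction for non-Gaussian models covers one ordering at a time, is valid only asymptotically, and may take exponential time. We remove these three restrictions for linear structural equation models. Our procedure runs in polynomial time and returns a partial order whose linear extensions contain every valid ordering with probability at least $1-\alpha$. This holds for every sample size, dimension and error distribution. Under a fourth moment condition, and above a sample size that is nearly linear in the dimension $p$, the procedure orients edges at the optimal rate $\sqrt{\log(p/\alpha)/n}$. With polynomially many observations the same rate holds even for exponentially ill-conditioned covariance matrices, provided that no structural equation is nearly deterministic. This proviso is a computational barrier. We exhibit non-Gaussian models in which exhaustive search certifies an ancestral relation from $O(p\log p)$ observations, while no valid polynomial-time procedure does so from polynomially many, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
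\end{abstract}

\maketitle

\section{Introduction}

When the errors of a linear causal model are non-Gaussian, observational data identify its graph \citep{shimizu2006}. An estimated graph, however, does not say which of its claims can be trusted. Edges may be weak, errors may be close to Gaussian, and one early mistake of a sequential algorithm can corrupt all later decisions.

\citet{wang2023} proposed to report a confidence set of causal orderings, obtained by inverting a residual bootstrap test. They point out two difficulties. The main one is computational: their search over orderings is exhaustive in the worst case, and they do not expect it to reach far beyond twenty variables. The other is that the set covers each valid ordering separately, whereas a graph can have exponentially many. In addition, their guarantee is asymptotic, and assumes sub-exponential errors and $p^2\log^{11/2}(n)/n\to0$.

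This paper asks whether valid statements about causal order require such a search. For linear models we show that they do not, except when some structural equation is nearly deterministic. In that case the problem is NP-hard.

\subsection{Setup}

Let $V=[p]$ with $p\ge2$. We observe $n$ independent copies of a random vector $Y\in\R^p$ with law $P$. A \emph{linear structural equation model} (SEM) is a system
\begin{equation}\label{eq:sem}
Y_v=\sum_{u\in\pa(v)}\beta_{vu}Y_u+\varepsilon_v,\qquad v\in V,
\end{equation}
with mutually independent errors. Its graph $G$ has an edge $u\to v$ when $\beta_{vu}\neq0$, and is acyclic unless we say otherwise. We write $\pa(v)$, $\ch(v)$ and $\an(v)$ for the parents, children and proper ancestors of $v$. With $B=(\beta_{vu})$, the total effect of $u$ on $v$ is $\pi_{vu}=[(I-B)^{-1}]_{vu}$.

An ordering is a bijection $\theta:V\to[p]$. Let $\Theta(G)$ be the set of orderings in which every parent precedes its children. Let $\Theta(P)$ be the union of $\Theta(G)$ over all linear SEMs that generate $P$. This is the identified set, the smallest set one could hope to report. Throughout, $\alpha\in(0,1/2]$.

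\subsection{Contribution}

We construct a relation $\hat R$ on $V$, using $O(n^2p^4)$ operations, and report the set $\hat\Theta$ of orderings that respect it. The only inputs are the data and $\alpha$. Our results are as follows.

\begin{enumerate}
\item \emph{Simultaneous coverage in finite samples} (Theorem~\ref{thm:cover}). For all $n$, $p$ and $P$,
\[
\Pr\{\Theta(P)\subseteq\hat\Theta\}\ge1-\alpha .
\]
No moments, densities, sparsity, faithfulness or non-Gaussianity are needed. The ancestral claims in $\hat R$ remain valid in models with feedback.

\item \emph{Optimal power} (Theorems~\ref{thm:power} and~\ref{thm:lower}). Suppose that the errors have bounded kurtosis and the variance inflation factors are bounded. An edge of standardized size $\beta$, whose head has an error at distance $\nu$ from Gaussian, is oriented once
\[
n\gtrsim\{p+(\beta\nu)^{-2}\}\log(p/\alpha),
\]
however weak the other edges are. No valid procedure improves the second term. For large $n$, we have $\hat\Theta=\Theta(P)$ with probability at least $1-2\alpha$, even if some errors are Gaussian.

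\item \emph{Ill-conditioned models} (Theorem~\ref{thm:illcond}). In deep graphs, variance inflation factors can be exponential in $p$ even when all coefficients are bounded. If all errors are non-Gaussian, the same rate holds after a polynomial burn-in. The constants then depend on the covariance matrix only through a local signal-to-noise ratio $\omega$.

\item \emph{A computational barrier} (Theorem~\ref{thm:hard}). The dependence on $\omega$ cannot be removed in polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$. On the hard instances, exhaustive search needs only $O(p\log(p/\alpha))$ observations.
\end{enumerate}

The main device is an exact reflection symmetry of the difference of two observations, given their sum. The reflection depends on the unknown graph and coefficients. We find statistics that it negates whatever these unknowns are, so that a sign test applies.

\subsection{Related work}

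Besides \citet{wang2023}, the closest work is the ancestor regression of \citet{schultheiss2023}. They use the fact that the residual of $Y_u$ on all other variables involves only the errors of $u$ and its children, and they test ancestry pair by pair. We use both ideas. Their error control is asymptotic with $p$ fixed. Moreover, their Proposition~2 gives identifiable edges that their regression coefficient misses for every test function. Our test has finite-sample level and recovers the whole identified set.

For Gaussian models with equal error variances, \citet{strieder2021} and \citet{strieder2023} give confidence sets for effects under structural uncertainty, including finite-sample versions based on the likelihood. \citet{kang2026} give asymptotic confidence regions for Gaussian Markov equivalence classes. See \citet{ni2026} for a survey.

Sample complexity bounds for point estimation in sparse non-Gaussian models appear in \citet{wang2020} and \citet{oh2025,oh2026}. They allow $p>n$, but assume separation conditions and make no coverage statement when these fail. The hardness results of \citet{chickering2004} concern finding Bayesian networks with few parameters. Ours concerns a single hypothesis test in an identifiable model.

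Several tools come from other areas. Covariance matrices reweighted by complex exponentials are used in independent component analysis by \citet{yeredor2000} and \citet{goyal2014}, and symmetrization by pairwise differences by \citet{oja2006}. Exogenous sets appear in \citet{kawahara2010} and \citet{oh2026}. \citet{lei2021} obtain exact regression tests from invariance when the regressors are known to be exogenous. Inference from the signs of independent block statistics is used by \citet{kuchibhotla2024}, and inner products of independent estimates by \citet{kim2024}.

\subsection{Outline}

Section~\ref{sec:background} describes the identified set. Section~\ref{sec:test} develops the test, and Section~\ref{sec:inference} builds the confidence set from it. Section~\ref{sec:theory} states the guarantees and lower bounds. Proofs are in the appendices.

\section{Background on causal discovery}\label{sec:background}

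Call $N\subseteq V$ \emph{exogenous} if $Y_{V\setminus N}-MY_N$ is independent of $Y_N$ for some matrix $M$. This definition makes sense for any $P$. In a linear SEM, every set that contains the parents of its members is exogenous: $Y_N$ is a function of $\varepsilon_N$, and the other variables are linear in $Y_N$ and $\varepsilon_{V\setminus N}$. The same argument applies to cyclic systems with $I-B$ invertible. In particular, every initial segment of an ordering in $\Theta(P)$ is exogenous.

For two independent copies $Y,Y'$, put
\[
S=Y+Y',\qquad \Delta=(Y-Y')/\sqrt2 .
\]
These vectors are independent when $Y$ is Gaussian. Otherwise their dependence carries information about the ordering, as we now explain.

For the rest of this section, let $Y$ follow \eqref{eq:sem} with centered errors of variances $\sigma_k^2\in(0,\infty)$. Let $\Sigma$ be the covariance matrix of $Y$ and $\Omega=\Sigma^{-1}$. Write $Y=A\xi$, where $\xi_k=\varepsilon_k/\sigma_k$, so that
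\begin{equation}\label{eq:A}
A_{vk}=\pi_{vk}\sigma_k,\qquad (A^{-1})_{ku}=(I-B)_{ku}/\sigma_k .
\end{equation}
Row $v$ of $A$ is supported on $\{v\}\cup\an(v)$, and column $u$ of $A^{-1}$ on $\{u\}\cup\ch(u)$. We write $e_v$ for the standard basis vectors and $\|\cdot\|$ for the Euclidean and operator norms.

The characteristic function $\varphi_k$ of $\xi_k$ satisfies $|\varphi_k(t)-1|\le1/2$ for $|t|\le1$. On this interval, and for $0<r\le2$, define
\[
\chi_k=1+(\log\varphi_k)'',\qquad
\nu_k(r)=\Big(\int_{-r/2}^{r/2}|\chi_k(t)|^2\,dt\Big)^{1/2}.
\]
Then $\chi_k(0)=0$, and $\nu_k$ is nondecreasing. A law whose characteristic function is Gaussian near zero has Gaussian moments, and so is Gaussian. Hence $\nu_k(r)>0$ if and only if $\varepsilon_k$ is non-Gaussian. If the first nonzero cumulant beyond the variance has order $j$, then $\nu_k(r)\asymp r^{j-3/2}$ as $r\to0$.

\begin{lemma}\label{lem:identity}
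Let $K(c)=\E[e^{\ii c^TS}\Delta\Delta^T]\,\Omega$. Suppose that $a^Tb=0$, and put $x=A^Ta$, $z=A^{-1}b$ and $y=A^Tc$. If $\|y\|\le1$, then
\[
a^TK(c)b=-\Phi(y)\sum_kx_kz_k\chi_k(y_k),
\]
where $\Phi(y)=\prod_k\varphi_k(y_k)^2$ satisfies $|\Phi(y)|\ge1/4$.
\end{lemma}

For two choices of $c$, the support properties of \eqref{eq:A} leave only one term in the sum. For $u\ne v$ and small $s$,
\begin{equation}\label{eq:isolate}
K(s\Omega e_v)_{vu}=\Phi\cdot\beta_{vu}\,\chi_v(s/\sigma_v),\qquad
K(se_u)_{vu}=-\Phi\cdot\pi_{vu}\,\chi_u(s\sigma_u).
\end{equation}
Neither choice requires knowledge of the graph, and together they determine $\Theta(P)$. The following description is a counterpart for orderings of the equivalence classes of \citet{hoyer2008}.

\begin{proposition}\label{prop:id}
Let $R$ consist of the pairs $(u,v)$ of distinct nodes such that either $\beta_{vu}\ne0$ and $\varepsilon_v$ is non-Gaussian, or $\pi_{vu}\neq0$ and $\varepsilon_u$ is non-Gaussian. Then
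\[
\Theta(P)=\{\theta:\theta(u)<\theta(v)\text{ for all }(u,v)\in R\}.
\]
In particular, $\Theta(P)=\Theta(G)$ if all errors are non-Gaussian.
\end{proposition}

\section{A finite-sample test for ancestry}\label{sec:test}

In this section $P$ is arbitrary.

\subsection{A reflection symmetry}

Pair up the observations, and let $(S_i,\Delta_i)$ be computed from pair $i$. For disjoint groups $I_0,I_1,\dots$ of $m\ge p$ pairs each, and a function $g$ on $\R^p$, define
\[
\hat\Omega_j=(m-p+1)\Big(\sum_{i\in I_j}\Delta_i\Delta_i^T\Big)^{-1},\qquad
\hat H_j(g)=\frac1m\sum_{i\in I_j}g(S_i)\Delta_i\Delta_i^T .
\]
Any statistic that requires the inverse of a singular matrix is set to zero.

\begin{lemma}\label{lem:sym}
Let $N$ be exogenous, let $a\in\R^p$ be supported in $N$, and let $b\in\R^p$ be supported outside $N$. For every measurable $g:\R^p\to\R$, the law of $a^T\hat H_2(g)\hat\Omega_1b$ is symmetric about zero.
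\end{lemma}

The statistic does not involve $N$. The weight $g$ may depend on all coordinates, including those outside $N$. It can therefore be learned from other data, and errors in learning it do not affect the symmetry.

\subsection{The test}\label{sec:thetest}

Let $u\ne v$, $U\subseteq V\setminus\{u,v\}$, $U'\subseteq V\setminus\{u\}$ and $\gamma\in(0,1)$. We define $\test(u,v,U,U';\gamma)$, a test of
\[
H(u,v,U):\quad\text{some exogenous set contains $U\cup\{v\}$ but not $u$.}
\]
The set $U'$ affects only the power. Given $n'$ observations, put $L=\lceil32\log(1/\gamma)\rceil$ and $m=\lfloor n'/(10L)\rfloor$. If $m<p$, do not reject. Otherwise form $L$ disjoint blocks, each made of five groups $I_0,\dots,I_4$ of $m$ pairs. In each block, compute a statistic $\tau$ as follows.

Using $I_0$, regress coordinate $w$ of $\Delta$ on the coordinates in a set $T$, without intercept. Let $\hat r^{\,w|T}\in\R^p$ be the coefficient vector of the residual, whose $w$th entry is one, divided by $\{\mathrm{RSS}/(m-|T|)\}^{1/2}$. Here RSS is the residual sum of squares. Set
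\[
a=\hat r^{\,v|U},\qquad c_1=\hat r^{\,v|V\setminus\{v\}},\qquad c_2=\hat r^{\,u|U'},\qquad g_{j,s}(S)=e^{\ii sc_j^TS}.
\]
The directions $c_1$ and $c_2$ correspond to the two choices in \eqref{eq:isolate}. Let
\[
F_j(s)=a^T\hat H_2(g_{j,s})\hat\Omega_1e_u,\qquad
F_j'(s)=a^T\hat H_4(g_{j,s})\hat\Omega_3e_u,
\]
and
\[
\tau=\operatorname{Re}\sum_{j=1}^2\int_{-1/2}^{1/2}F_j(s)\overline{F'_j(s)}\,ds .
\]
Reject if $\tau>0$ in at least $5L/8$ of the blocks.

This test has level $\gamma$. Indeed, $\tau=a^T\hat H_2(g)\hat\Omega_1e_u$, where $a$ and the real function $g=\operatorname{Re}\sum_j\int g_{j,s}\overline{F_j'(s)}\,ds$ are determined by $I_0,I_3,I_4$. Under $H(u,v,U)$, Lemma~\ref{lem:sym} gives $\Pr(\tau>0)\le1/2$. By Hoeffding's inequality the rejection probability is at most $e^{-L/32}\le\gamma$. The same inequality shows that
\begin{equation}\label{eq:boost}
\Pr(\tau>0)\ge3/4\quad\Longrightarrow\quad\Pr(\text{reject})\ge1-\gamma .
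\end{equation}
Since $\int_{-1/2}^{1/2}e^{\ii st}ds=2\sin(t/2)/t$, the statistic $\tau$ is an explicit double sum over $I_2\times I_4$. One test costs $O(np^2+n^2)$ operations.

\section{Inference for causal orderings}\label{sec:inference}

\subsection{Efficient computation}

Algorithm~\ref{alg:main} maintains a set $\hat R$ of ordered pairs of distinct nodes, and writes $U_v=\{u:(u,v)\in\hat R\}$. To \emph{close} $\hat R$ is to add all pairs of distinct nodes implied by transitivity.

\begin{algorithm}[ht]
\caption{Confidence set for all causal orderings}\label{alg:main}
\begin{algorithmic}[1]
\State Split the sample in half. Set $\hat R=\emptyset$, $\gamma_1=\alpha/(2p^24^p)$ and $\gamma_2=\alpha/(4p^2)$.
\State \emph{Stage 1, first half.} While $\test(u,v,U_v,U_u;\gamma_1)$ rejects for some $(u,v)\notin\hat R$, add one such pair and close $\hat R$.
\State \emph{Stage 2, second half.} Freeze the sets $U_v$. For each $v$ and $u\notin U_v\cup\{v\}$, add $(u,v)$ if $\test(u,v,\emptyset,\emptyset;\gamma_2)$ or $\test(u,v,U_v,\emptyset;\gamma_2)$ rejects. Close $\hat R$.
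\State \Return $\hat R$, representing $\hat\Theta=\{\theta:\theta(u)<\theta(v)\text{ for all }(u,v)\in\hat R\}$.
\end{algorithmic}
\end{algorithm}

Stage~2 alone suffices for well-conditioned models. Stage~1 handles variables whose own error is masked by much larger upstream variation. It removes that variation by regression, using only ancestors that have already been certified.

Stage~1 runs at most $p^4$ tests, and these are trivial unless $n\ge p^2$. Stage~2 runs at most $2p^2$ tests. The total cost is therefore $O(n^2p^4)$.

\subsection{Post-processing the confidence set}

If $\hat R$ has a cycle, then $\hat\Theta$ is empty and the acyclic model is rejected at level $\alpha$. Otherwise $\hat R$ is a partial order and $\hat\Theta$ is its set of linear extensions. Then $u$ precedes $v$ in every retained ordering exactly when $(u,v)\in\hat R$, and in some retained ordering exactly when $(v,u)\notin\hat R$. Thus the lower and upper bounds on ancestral relations introduced by \citet{wang2023} can be read off without enumeration. By Theorem~\ref{thm:cover}, they hold jointly with probability at least $1-\alpha$.

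\section{Theoretical guarantees}\label{sec:theory}

\subsection{Finite-sample validity}

\begin{theorem}\label{thm:cover}
Let $P$ be any law on $\R^p$ and let $n\ge1$. With probability at least $1-\alpha$, for all $(u,v)\in\hat R$, every exogenous set that contains $v$ also contains $u$. On this event,
\[
\Theta(P)\subseteq\hat\Theta .
\]
On the same event, if $P$ is generated by a linear SEM, possibly cyclic with $I-B$ invertible, then $u\in\an(v)$ for all $(u,v)\in\hat R$.
\end{theorem}

\subsection{Power analysis}

\begin{assumption}\label{asm}
The data follow the acyclic model \eqref{eq:sem}. The errors are centered with positive variances, and $\max_k\E\xi_k^4\le\kappa$ for some $\kappa\ge3$.
\end{assumption}

From now on, $C$ and $c$ denote positive constants that depend only on $\kappa$ and may change between occurrences. Let $\rho_v=(\Sigma_{vv}\Omega_{vv})^{-1/2}$, so that $\rho_v^{-2}$ is the variance inflation factor of $Y_v$. For $u\neq v$, define the scale-free signal
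\[
\Lambda_{uv}=\frac{\max\{|\beta_{vu}|\,\nu_v(\rho_v/2),\ |\pi_{vu}|\,\nu_u(\rho_u/2)\}}{\sqrt{\Sigma_{vv}\Omega_{uu}}}.
\]
It is positive exactly on the relation $R$ of Proposition~\ref{prop:id}.

\begin{theorem}\label{thm:power}
Under Assumption~\ref{asm}, with probability at least $1-\alpha$, the relation $\hat R$ contains every pair $(u,v)\in R$ for which
\begin{equation}\label{eq:n}
n\ge C\,(p+\Lambda_{uv}^{-2})\log(p/\alpha).
\end{equation}
If the transitive closure of these pairs contains $R$, then $\Pr\{\hat\Theta=\Theta(P)\}\ge1-2\alpha$.
\end{theorem}

The next result removes the dependence on the variances $\Sigma_{vv}$. Define
\[
\lambda_{vu}=\beta_{vu}\sigma_u/\sigma_v,\qquad
\omega=\max_u\sigma_u^2\Omega_{uu}=1+\max_u\sum_{v\in\ch(u)}\lambda_{vu}^2 .
\]
If the coefficients and the ratios of error variances are bounded, then $\omega$ is at most of the order of one plus the largest out-degree. It is superpolynomial in $p$ only if the noise in some equation is superpolynomially smaller than the contribution of a parent's error.

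\begin{theorem}\label{thm:illcond}
Suppose that Assumption~\ref{asm} holds, that $\nu=\min_k\nu_k\big(1/(3\sqrt\omega)\big)$ is positive, and that
\[
n\ge C\,\omega\,\nu^{-2}p^3\{p+\log(1/\alpha)\}.
\]
Then, with probability at least $1-2\alpha$, the relation $\hat R$ contains every edge $u\to v$ with
\[
|\lambda_{vu}|\ge\frac C\nu\sqrt{\frac{\omega\log(p/\alpha)}{n}} .
\]
\end{theorem}

Neither theorem assumes that the remaining edges are absent or strong.

\subsection{Statistical and computational limits}

Call a random relation \emph{$\alpha$-valid} if, in every linear SEM, it contains each pair $(u,v)$ with $u\notin\an(v)$ with probability at most $\alpha$. This is much weaker than the guarantee of Theorem~\ref{thm:cover}. If a confidence set covers each single causal ordering with probability $1-\alpha$, then the precedence relations shared by all its members are $\alpha$-valid.

The rate in Theorems~\ref{thm:power} and~\ref{thm:illcond} is optimal even among such procedures.

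\begin{theorem}\label{thm:lower}
There are absolute constants $c,\eta_0>0$ with the following property. Let $\alpha\le1/8$, $\beta\in(0,1/2]$ and $\eta\in(0,\eta_0]$. There is a linear SEM on $p$ nodes with $\kappa=3$, $\omega\le4/3$ and $\nu\ge c\eta$, whose edges all satisfy $|\lambda_{vu}|\ge\beta$ and $\Lambda_{uv}\ge c\beta\eta$. An $\alpha$-valid relation can contain all these edges with probability $1-\alpha$ only if
\[
n\ge c\,(\beta\eta)^{-2}\log(p/\alpha).
\]
\end{theorem}

For exponential errors we have $\nu\asymp\omega^{-3/4}$. Theorem~\ref{thm:illcond} then orients all edges with $|\lambda_{vu}|\ge1$ using time and sample size polynomial in $p$ and $\omega$. Our last theorem shows that efficient procedures must pay for $\omega$, on instances where exhaustive search need not. In part (ii), algorithms receive the data rounded to polynomially many bits.

\begin{theorem}\label{thm:hard}
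There is a class $\mathcal H$ of linear SEMs whose errors are multiples of centered exponential variables, in which $1\in\an(2)$ and every edge has $|\lambda_{vu}|\ge1$, such that the following hold with absolute constants $C$.
\begin{enumerate}
\item[(i)] There is a confidence set, computable by enumerating orderings, that contains $\Theta(P)$ with probability at least $1-\alpha$ for every law $P$. If $P\in\mathcal H$ and $n\ge Cp\log(p/\alpha)$, then with probability at least $1-\alpha$ all its orderings place $1$ before $2$.
\item[(ii)] Let $n(p)$ be any polynomial. Suppose that a randomized polynomial-time algorithm computes a $1/4$-valid relation from $n(p)$ observations. Suppose also that this relation contains $(1,2)$ with probability at least $3/4$ for every member of $\mathcal H$ with $\omega\le Cp^6n(p)^4$. Then $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{enumerate}
\end{theorem}

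Part (ii) also applies to procedures that are valid over a larger model, such as all additive noise models.

\section{Discussion}

For linear models, finite-sample confidence statements about all causal orderings can be made in polynomial time and at the optimal detection rate. Theorem~\ref{thm:hard} explains what changes near determinism. There the data can certify disjunctions such as ``$u$ precedes $v$ or $w$'' without certifying either alternative, and combining disjunctions is a satisfiability problem.

The results have limits. The positive ones do not cover the nonlinear models treated by \citet{wang2023}. Theorem~\ref{thm:lower} shows that the signal-dependent sample size is optimal, but we do not claim this for the term $p\log(p/\alpha)$ in \eqref{eq:n}, for the burn-in in Theorem~\ref{thm:illcond}, or for the power of $\omega$. Finally, the repeated splitting was chosen for short proofs and leads to large constants. We report no simulations, and for small $p$ the bootstrap may well give smaller sets.

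\appendix

\section{Proofs for Sections~\ref{sec:background} and~\ref{sec:test}}

\subsection*{Proof of Lemma~\ref{lem:identity}}

Let $X=(\xi-\xi')/\sqrt2$, so that $\Delta=AX$. Then $K(c)=AD(y)A^{-1}$, where
\[
D(y)=\E\big[e^{\ii y^T(\xi+\xi')}XX^T\big].
\]
Exchanging $\xi_k$ and $\xi_k'$ negates $X_k$ and fixes $\xi+\xi'$, so $D(y)$ is diagonal. Also,
\[
\tfrac12\E\big[(\xi_k-\xi_k')^2e^{\ii t(\xi_k+\xi_k')}\big]
=\varphi_k'(t)^2-\varphi_k(t)\varphi_k''(t)=\varphi_k(t)^2\{1-\chi_k(t)\}.
\]
Hence $D(y)_{kk}=\Phi(y)\{1-\chi_k(y_k)\}$. The formula follows because $x^Tz=a^Tb=0$. Finally, $|\E e^{\ii y^T\xi}|\ge1-\|y\|^2/2\ge1/2$. \qed

\subsection*{Proof of Lemma~\ref{lem:sym}}

Let $Z=Y_{V\setminus N}-MY_N$ be independent of $Y_N$, and define $Z'$ from $Y'$ in the same way. Exchange $Z$ and $Z'$ while keeping $Y_N$ and $Y'_N$. This preserves the law of $(Y,Y')$, fixes $S$, and sends $\Delta$ to $J\Delta$, where
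\[
J=\begin{pmatrix}I&0\\2M&-I\end{pmatrix}
\]
with the coordinates in $N$ listed first. Thus
\begin{equation}\label{eq:reflect}
(S,\Delta)\overset{d}{=}(S,J\Delta),\qquad J^2=I,\qquad a^TJ=a^T,\qquad Jb=-b.
\end{equation}
Make this exchange in every pair of $I_1\cup I_2$. It preserves singularity of the Gram matrix, and it sends $\hat H_2(g)$ to $J\hat H_2(g)J^T$ and $\hat\Omega_1$ to $J^T\hat\Omega_1J$. The statistic becomes
\[
a^TJ\hat H_2(g)\hat\Omega_1Jb=-a^T\hat H_2(g)\hat\Omega_1b,
\]
and its law is unchanged. \qed

\subsection*{Proof of Proposition~\ref{prop:id}}

Suppose that $\theta\in\Theta(P)$ places $v$ before $u$. The initial segment ending at $v$ is exogenous. By \eqref{eq:reflect} and $\Sigma=\E\Delta\Delta^T$, we have $K(c)=JK(c)J$, so $K(c)_{vu}=0$ for all $c$. By \eqref{eq:isolate}, $(u,v)\notin R$.

Conversely, suppose that $\theta$ respects $R$. Consider the residual of each variable after population regression on its predecessors in $\theta$. These residuals are mutually uncorrelated. If $\varepsilon_k$ is non-Gaussian, then all parents of $k$ precede $k$, and $\pi_{jk}=0$ for every predecessor $j$ of $k$. So the residual of $Y_k$ is $\varepsilon_k$. The other residuals are uncorrelated with all non-Gaussian errors, and hence are linear combinations of the Gaussian errors alone. All residuals are therefore mutually independent, and $\theta\in\Theta(P)$. \qed

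\section{Proofs for Section~\ref{sec:theory}}

\subsection{Proof of Theorem~\ref{thm:cover}}

There are at most $p^24^p$ tests that Stage~1 could run. Given the first half of the sample, Stage~2 runs at most $2p^2$ fixed tests. By the union bound, with probability at least $1-\alpha$ no true hypothesis is rejected. Work on this event.

Call a pair $(u,v)$ \emph{sound} if every exogenous set containing $v$ contains $u$. Soundness is transitive. Suppose that all pairs added so far are sound, and that $(u,v)$ is added by rejecting $H(u,v,U)$, where $U\subseteq U_v$. An exogenous set containing $v$ then contains $U$. Since the hypothesis is false, it also contains $u$. By induction, all pairs in $\hat R$ are sound.

For the remaining claims, apply soundness to the initial segment of $\theta\in\Theta(P)$ that ends at $v$, and to the set $\{v\}\cup\an(v)$. \qed

\subsection{Power of a single test}

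Let $x^{v|U}$ be the unit vector for which $(x^{v|U})^T\xi$ is the standardized population residual of $Y_v$ on $Y_U$. Put
\[
z^u=x^{u|V\setminus\{u\}}=A^{-1}e_u/\sqrt{\Omega_{uu}}.
\]
The vector $z^u$ is supported on $\{u\}\cup\ch(u)$, with
\begin{equation}\label{eq:z}
z^u_u=(\sigma_u^2\Omega_{uu})^{-1/2}\ge\omega^{-1/2},\qquad z^u_v=-\lambda_{vu}z^u_u\quad(v\neq u).
\end{equation}
If $U\subseteq\an(v)$, then $x^{v|U}$ is supported on $\{v\}\cup\an(v)$ and $x^{v|U}_v>0$.

\begin{lemma}\label{lem:power}
Suppose that Assumption~\ref{asm} holds, $U\subseteq\an(v)\setminus\{u\}$, $U'\subseteq\an(u)$ and $m\ge Cp$. Put $x=x^{v|U}$, $y=x^{u|U'}$ and $z=z^u$. Then $\test(u,v,U,U';\gamma)$ rejects with probability at least $1-\gamma$ if either
\[
\text{\rm(a)}\ \ |x_vz_v|\,\nu_v(z^v_v)\ge\frac{C}{\sqrt m}
\qquad\text{or}\qquad
\text{\rm(b)}\ \ |x_uz_u|\,\nu_u(y_u/2)\ge C\sqrt{\frac{|U|+1}{m}} .
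\]
\end{lemma}

\begin{proof}
By \eqref{eq:boost}, it suffices to show that $\Pr(\tau>0)\ge3/4$ in one block. We use Lemmas~\ref{lem:inverse} and~\ref{lem:resid}, which are proved in Section~\ref{sec:support}. Let $W_j=A^T\hat\Omega_jA$, and let $\cE_j$ be the event of Lemma~\ref{lem:inverse} for group $I_j$. On $\cE_j$ we have $\|W_j\|\le2$. Below we discard ten events, each of probability at most $0.01$. The first three are the complements of $\cE_0,\cE_1,\cE_3$.

Write $\hat x=A^Ta$ and $\hat y^j=A^Tc_j$. By Lemma~\ref{lem:resid}, these vectors have norm at most $\sqrt2$. After discarding two more events,
\begin{equation}\label{eq:pilot}
\|\hat x-x\|\le C\sqrt{(|U|+1)/m},\qquad \hat x_v\ge x_v/2,\qquad \hat y^2_u\ge y_u/2 .
\end{equation}
The vector $\hat x$ is supported on $\{v\}\cup\an(v)$, and $\hat y^2$ on $\{u\}\cup\an(u)$. Since $|\varphi_k|\ge1/2$ on $[-1,1]$ and $\E\xi_k^4\le\kappa$, we have $|\chi_k|+|\chi_k'|\le C$ on that interval.

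\emph{Step 1: sampling error.} Divide $F_j$ and $F_j'$ by $\sqrt{\Omega_{uu}}$, which does not change the sign of $\tau$. Then $F_j(s)=\hat x^T\hat DW_1z$, where $\hat D$ is the empirical version over $I_2$ of the matrix $D=D(s\hat y^j)$ from the proof of Lemma~\ref{lem:identity}. Since $a_u=0$, that lemma gives
\[
f_j(s):=\hat x^TDz=-\Phi(s\hat y^j)\sum_k\hat x_kz_k\chi_k(s\hat y^j_k).
\]
Moreover,
\begin{equation}\label{eq:split}
F_j(s)-f_j(s)=\hat x^T(\hat D-D)W_1z+\hat x^TD(W_1-I)z .
\end{equation}
Given $I_0$ and $I_1$, the first term is an average of $m$ independent centered variables. On $\cE_0\cap\cE_1$, each has second moment at most $\E[(\hat x^TX)^2(z^TW_1X)^2]\le8\kappa$, by \eqref{eq:fourth}. For the second term, condition on $I_0$ and note that $\|D\|\le1$. Lemma~\ref{lem:inverse}, applied to the real and imaginary parts of $D\hat x$, bounds its second moment on $\cE_1$ by $C/m$.

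Let $\|\cdot\|_2$ be the norm of $L^2([-1/2,1/2];\mathbb C^2)$. Integrate over $s$, apply Markov's inequality, and argue likewise for $F'$. After discarding two events, $\|F-f\|_2$ and $\|F'-f\|_2$ are at most $\epsilon=C/\sqrt m$. Therefore
\[
\tau\ge\|f\|_2^2-2\epsilon\|f\|_2-\epsilon^2,
\]
which is positive if $\|f\|_2\ge3\epsilon$. It remains to bound $\|f\|_2$ from below.

\emph{Step 2: case (a).} By Lemma~\ref{lem:resid}, $\hat y^1=W_0z^v/\sqrt q$ with $q=(z^v)^TW_0z^v$. Apply Lemma~\ref{lem:inverse} to the pairs of vectors $(z^v,z^v)$ and $(e_k,z^v)$, and then Markov's inequality. After discarding at most three events,
\[
|q-1|\le C/\sqrt m\le1/2,\qquad \sum_kz_k^2\,[(W_0-I)z^v]_k^2\le C/m .
\]
Hence $\sum_kz_k^2(\hat y^1_k-z^v_k)^2\le C/m$. The supports of $\hat x$ and $z^v$ meet only at $v$. The Lipschitz property of the $\chi_k$ and the Cauchy--Schwarz inequality now give
\[
\Big|\sum_k\hat x_kz_k\chi_k(s\hat y^1_k)-\hat x_vz_v\chi_v(sz^v_v)\Big|\le C/\sqrt m .
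\]
Note that $\int_{-1/2}^{1/2}|\chi_k(rs)|^2ds=\nu_k(r)^2/r$. With \eqref{eq:pilot} and $|\Phi|\ge1/4$, we obtain
\[
\|f\|_2\ge\tfrac18|x_vz_v|\,\nu_v(z^v_v)-C/\sqrt m .
\]

\emph{Step 3: case (b).} The supports of $\hat y^2$ and $z$ meet only at $u$, so $f_2(s)=-\Phi(s\hat y^2)\hat x_uz_u\chi_u(s\hat y^2_u)$ exactly. Since $y_u/2\le\hat y^2_u\le\sqrt2$, \eqref{eq:pilot} gives
\[
\|f\|_2\ge\tfrac15|\hat x_uz_u|\,\nu_u(y_u/2)\ge\tfrac15|x_uz_u|\,\nu_u(y_u/2)-C\sqrt{(|U|+1)/m}.
\]
In either case $\|f\|_2\ge3\epsilon$ when the constant in the hypothesis is large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:power}}

Take $U=U'=\emptyset$ in Lemma~\ref{lem:power}. Then $x_k=\pi_{vk}\sigma_k/\sqrt{\Sigma_{vv}}$, so
\[
|x_vz_v|=\frac{|\beta_{vu}|}{\sqrt{\Sigma_{vv}\Omega_{uu}}},\qquad
|x_uz_u|=\frac{|\pi_{vu}|}{\sqrt{\Sigma_{vv}\Omega_{uu}}}.
\]
For each $k$, the numbers $x^{k|\emptyset}_k$ and $z^k_k$ lie in $(0,1]$ and have product $\rho_k$. Hence both are at least $\rho_k$, and one of the two signals in Lemma~\ref{lem:power} is at least $\Lambda_{uv}$.

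In Stage~2 we have $L\le C\log(p/\alpha)$, so \eqref{eq:n} ensures $m\ge C(p+\Lambda_{uv}^{-2})$. Each pair satisfying \eqref{eq:n} is therefore missed with probability at most $\gamma_2$. The union bound gives the first claim. The second follows from Theorem~\ref{thm:cover} and Proposition~\ref{prop:id}. \qed

\subsection{Proof of Theorem~\ref{thm:illcond}}

In Stage~1 we have $L\le C\{p+\log(1/\alpha)\}$, so $m\ge C\omega p^3/\nu^2$. Since $\nu\le C$, both stages have $m\ge Cp$. Consider all the tests that Stage~1 could run. With probability at least $1-\alpha$, none rejects a true hypothesis, and all that meet the conditions of Lemma~\ref{lem:power} reject. Work on this event.

Let $U_v$ be the sets at the end of Stage~1. As in Theorem~\ref{thm:cover}, $U_v\subseteq\an(v)$. Put $x^v=x^{v|U_v}$ and $d_v^2=\sum_{k\ne v}(x^v_k)^2$. We claim that
\begin{equation}\label{eq:clean}
d_v\le1/(4\sqrt p),\quad\text{and hence}\quad x^v_v\ge0.9,\qquad\text{for all }v.
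\end{equation}
We use induction along a causal ordering, so assume \eqref{eq:clean} for all ancestors $k$ of $v$.

First let $k\in\an(v)\setminus U_v$. Since Stage~1 has stopped, $\test(k,v,U_v,U_k;\gamma_1)$ does not reject, and condition (b) of Lemma~\ref{lem:power} fails. We have $z^k_k\ge\omega^{-1/2}$ and $\nu_k(x^k_k/2)\ge\nu$. Therefore
\[
|x^v_k|\le\frac C\nu\sqrt{\frac{\omega p}{m}}\le\frac1{8p}.
\]

Next let $k\in U_v$. By transitivity, $U_k\cup\{k\}\subseteq U_v$, so $x^k$ is orthogonal to $x^v$. As $x^k_v=0$, this gives
\[
|x^v_k|\,x^k_k=\Big|\sum_{l\ne k,v}x^v_lx^k_l\Big|\le d_vd_k,
\]
and so $|x^v_k|\le d_v/(2\sqrt p)$.

Summing the squares of these bounds yields $d_v^2\le1/(64p)+d_v^2/4$, which proves \eqref{eq:clean}. Note that the errors do not accumulate along the graph.

Now condition on the first half of the sample, and consider an edge $u\to v$ with $u\notin U_v$. By \eqref{eq:z} and \eqref{eq:clean}, the signal in condition (a) for $\test(u,v,U_v,\emptyset;\gamma_2)$ is at least $0.9\,|\lambda_{vu}|\,\nu/\sqrt\omega$. Stage~2 has $m\ge cn/\log(p/\alpha)$, so (a) holds for every edge in the statement. All these edges are found except with probability $p^2\gamma_2\le\alpha$. \qed

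\subsection{Proof of Theorem~\ref{thm:lower}}

Let $h(t)=\sin2t-2e^{-3/2}\sin t$. This function is odd, with $|h|\le3/2$ and $|h'|\le5/2$. For $\eta\le1/3$, give each $\xi_k$ the density $1+\eta h$ relative to $N(0,1)$. Its characteristic function is
\[
e^{-t^2/2}\{1+\ii\eta q(t)\},\qquad q(t)=e^{-2}(\sinh2t-2\sinh t).
\]
The mean is zero because $q'(0)=0$, and the even moments are Gaussian. Also $\chi_k=\ii\eta q''+O(\eta^2)$ uniformly on $[-1,1]$, so $\nu_k(1/4)\ge c\eta$ for small $\eta$.

Let $P$ consist of $k_0=\lfloor p/2\rfloor$ independent pairs
\[
Y_u=\xi_u,\qquad Y_v=\beta Y_u+\sqrt{1-\beta^2}\,\xi_v,
\]
and one isolated node if $p$ is odd. All variances equal one, and $\Omega_{uu}=\Omega_{vv}=1/(1-\beta^2)\le4/3$. The stated bounds on $\omega$, $\nu$, $\lambda_{vu}$ and $\Lambda_{uv}$ follow.

Let $P_j$ be the model with the roles of $u$ and $v$ exchanged in pair $j$. Put $r_v=(y_v-\beta y_u)/\sqrt{1-\beta^2}$, and define $r_u$ symmetrically. Relative to the standard bivariate normal law with correlation $\beta$, pair $j$ has density
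\[
\{1+\eta h(y_u)\}\{1+\eta h(r_v)\}\ \text{ under }P,\qquad
\{1+\eta h(r_u)\}\{1+\eta h(y_v)\}\ \text{ under }P_j.
\]
The first is at least $1/4$, and the two differ by at most $4\eta(|y_u-r_u|+|y_v-r_v|)$. Under the normal law, $y_u-r_u$ and $y_v-r_v$ have second moment $2-2\sqrt{1-\beta^2}\le2\beta^2$. So the chi-square divergence $d$ of $P_j$ from $P$ is at most $512\beta^2\eta^2$.

Let $\bar P$ be the average of the product laws $P_j^n$. Their likelihood ratios with respect to $P^n$ are independent under $P^n$, so
\[
\E_{P^n}(d\bar P/dP^n)^2\le1+e^{nd}/k_0 .
\]
The event that some edge of $P$ is missed has probability at most $\alpha$ under $P^n$. By validity, it has probability at least $1-\alpha$ under each $P_j^n$. The Cauchy--Schwarz inequality gives $(1-\alpha)^2\le\alpha(1+e^{nd}/k_0)$. For $\alpha\le1/8$, this implies
\[
e^{nd}\ge\frac{k_0}{2\alpha}\ge\frac p{6\alpha}\ge(p/\alpha)^{1/3},
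\]
which proves the claim. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}

\emph{Construction.} Take a 3-CNF formula with $n_0$ variables and $m_0$ clauses, each involving three distinct variables. Besides nodes $1,2,3$, introduce
\begin{itemize}
\item a node $\ell$ for each literal, written $t_i$ for the $i$th variable and $f_i$ for its negation;
\item a node $c_j$ for each clause;
\item a node $q_{j\ell}$ for each literal $\ell$ of clause $j$.
\end{itemize}
Thus $p=3+2n_0+4m_0$. Let the $\xi_k$ be independent standard exponential variables minus one. For $\delta\in\{2^{-1},\dots,2^{-p}\}$, define
\begin{align*}
Y_1&=\xi_1, & Y_{t_i}&=\xi_{t_i},\\
Y_3&=Y_1+\xi_3, & Y_{f_i}&=Y_{t_i}+\delta Y_3+\delta^2\xi_{f_i},\\
Y_{c_j}&=Y_3+\xi_{c_j}, & Y_{q_{j\ell}}&=Y_\ell+\delta(Y_{c_j}-Y_3)+\delta^2\xi_{q_{j\ell}},\\
Y_2&=\textstyle\sum_j(Y_{c_j}-Y_3)+\xi_2 .
\end{align*}
This is a linear SEM with $1\in\an(2)$. Every edge has $|\lambda_{vu}|\in\{1,m_0,\delta^{-1},\delta^{-2}\}$, and $\omega\le2p^2\delta^{-4}$. Let $\mathcal H$ consist of these models for all \emph{unsatisfiable} formulas and all $\delta$.

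\medskip
\emph{Proof of (i).} Consider the following list of triples $(a,b,g)$, which depends only on $p$.
\begin{itemize}
\item Type I: $a=e_r$ or $a=e_r-e_{r'}$, $b=e_1$ and $g(S)=S_1$, for distinct nodes $r,r'\ne1$.
\item Type II: $a=e_2$, $b=e_r+\delta(e_{r_1}+e_{r_2}+e_{r_3})$ and $g(S)=S_r-S_3$, for distinct nodes $r,r_1,r_2,r_3\ne2$ and $\delta\in\{2^{-1},\dots,2^{-p}\}$.
\end{itemize}
Here subscripts on $S$ denote coordinates. There are at most $2p^5$ triples. For each, apply the sign test of Section~\ref{sec:thetest} at level $\alpha/(2p^5)$ to the block statistic $a^T\hat H_2(g)\hat\Omega_1b$. Discard an ordering if it places the whole support of $a$ before the whole support of $b$ for some rejected triple. By Lemma~\ref{lem:sym} and the union bound, all of $\Theta(P)$ is retained with probability at least $1-\alpha$.

Now let $P\in\mathcal H$. The \emph{family} of a literal $\ell$ consists of $\ell$ and the nodes $q_{j\ell}$. Call the following triples \emph{active}:
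\begin{enumerate}
\item Type I with $a=e_3$ or $a=e_{c_j}$;
\item Type I with $a=e_r-e_{r'}$, where $r$ is in the family of some $f_i$ and $r'$ is in the family of $t_i$;
\item Type II with $r=c_j$, with $r_1,r_2,r_3$ the nodes $q_{j\ell}$, and with the true $\delta$.
\end{enumerate}
For an active triple, $g(S)=\xi_k+\xi_k'$, where $k=1$ in the first two cases and $k=c_j$ in the third. Since $\E\xi_k^3=2$, we have $D:=\E[g(S)XX^T]=2e_ke_k^T$. Put $x=A^Ta$ and $z=A^{-1}b$.

In the first two cases $z=e_1-e_3$, because every variable other than $Y_1$ depends on $\xi_1,\xi_3$ only through their sum. In the first case, $x_1=1$ and $\|x\|^2\le3$. In the second, $x_1=\delta$ and $\|x\|^2\le7\delta^2$. In the third, $z=e_{c_j}-e_2$ and $x=e_2+\sum_le_{c_l}$. In every case,
\[
\frac{x^TDz}{\|x\|\,\|z\|}\ge\sqrt{2/p}.
\]
Unit linear combinations of the $X_k$ have bounded sixth moments, as does $g(S)$. So the decomposition \eqref{eq:split}, H\"older's inequality and Lemma~\ref{lem:inverse} show that the block statistic is within $C\|x\|\|z\|/\sqrt m$ of $x^TDz$ with probability at least $3/4$. If $m\ge Cp$, it is then positive. By \eqref{eq:boost}, when $n\ge Cp\log(p/\alpha)$, all active triples are rejected with probability at least $1-\alpha$.

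On that event, take an ordering with $2$ before $1$, and let $N$ be the set of nodes preceding $2$. If $N$ contains some $c_j$, or meets the families of both $t_i$ and $f_i$ for some $i$, an active triple of Type~I discards the ordering. Otherwise, some truth assignment makes true every literal whose family meets $N$. This assignment falsifies some clause $j$. Then $c_j$ and the three nodes $q_{j\ell}$ all follow $2$, and an active triple of Type~II discards the ordering. This proves (i).

\medskip
\emph{Proof of (ii).} Let $P$ be built from a \emph{satisfiable} formula. We show that $P$ is within total variation distance $2p\delta$ of a linear SEM in which $1\notin\an(2)$.

Fix a satisfying assignment and a true literal $\ell_j$ in each clause, and write $q_j=q_{j\ell_j}$. Order the nodes as in the table below. To each node we attach a linear form in that node and its predecessors, with a nonzero coefficient on the node itself.
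\[
\begin{array}{lll}
\text{node}&\text{linear form}&\text{value under }P\\\hline
\text{true literal of variable }i& Y_{t_i}\ \text{ or }\ Y_{f_i}&\xi_{t_i}\ \text{ or }\ \xi_{t_i}+\delta(\xi_1+\xi_3)+\delta^2\xi_{f_i}\\
q_j&(Y_{q_j}-Y_{\ell_j})/\delta&\xi_{c_j}+\delta\xi_{q_j}\\
2&Y_2-\sum_j(Y_{q_j}-Y_{\ell_j})/\delta&\xi_2-\delta\sum_j\xi_{q_j}\\
1&Y_1&\xi_1\\
3&Y_3-Y_1&\xi_3\\
\text{false literal of variable }i&(Y_{f_i}-Y_{t_i}-\delta Y_3)/\delta^2&\xi_{f_i}\\
c_j&\{Y_{q_j}-Y_{\ell_j}-\delta(Y_{c_j}-Y_3)\}/\delta^2&\xi_{q_j}\\
q_{j\ell},\ \ell\ne\ell_j&\{Y_{q_{j\ell}}-Y_\ell-\delta(Y_{c_j}-Y_3)\}/\delta^2&\xi_{q_{j\ell}}
\end{array}
\]
Write the vector of forms as $\Gamma Y$. In this ordering, $\Gamma$ is triangular and invertible. Up to relabeling, $\Gamma Y$ is the vector $\xi$ with the coordinates $\xi_{t_i}$, $\xi_{c_j}$ and $\xi_2$ shifted by functions of the remaining coordinates.

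Shifting an exponential law by $t$ moves it by at most $|t|$ in total variation. The expected absolute shifts sum to at most $(3n_0+2m_0)\delta\le2p\delta$. Conditioning on the unshifted coordinates, we find that the law of $\Gamma Y$ is within $2p\delta$ of the law of $\xi$. Hence $P$ is within $2p\delta$ of the law of $\Gamma^{-1}\xi$. The latter is a linear SEM with a causal ordering in which $2$ precedes $1$.

Finally, suppose that the algorithm in (ii) exists. Given a formula, let $\delta$ be the largest power of $1/2$ that is at most $1/\{100\,p\,n(p)\}$. For large $p$ we have $\delta\ge2^{-p}$, and $\omega\le Cp^6n(p)^4$. Simulate $n(p)$ rounded observations from the corresponding model. This takes polynomial time, up to an exponentially small error in total variation. Run the algorithm on these observations.

If the formula is unsatisfiable, the output contains $(1,2)$ with probability at least $3/4-o(1)$. If it is satisfiable, validity bounds this probability by
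\[
1/4+2p\delta\,n(p)+o(1)\le0.27+o(1).
\]
Thus 3-SAT is in BPP. \qed

\subsection{Supporting lemmas}\label{sec:support}

Suppose that Assumption~\ref{asm} holds. The coordinates of $X=(\xi-\xi')/\sqrt2$ are independent and symmetric, with variance one and fourth moment at most $(\kappa+3)/2\le\kappa$. Consequently,
\begin{equation}\label{eq:fourth}
\E(w^TX)^4\le\kappa\|w\|^4\qquad\text{for all }w\in\R^p.
\end{equation}
Let $\mathbf X\in\R^{m\times p}$ have as rows the copies of $X$ from one group. Put
\[
\cE=\{\lambda_{\min}(\mathbf X^T\mathbf X)\ge m/2\},\qquad W=(m-p+1)(\mathbf X^T\mathbf X)^{-1}.
\]

\begin{lemma}\label{lem:inverse}
If $m\ge Cp$, then $\Pr(\cE)\ge0.99$, and for all fixed $x,z\in\R^p$,
\[
\E\big[\{x^T(W-I)z\}^2\,\mathbf 1_{\cE}\big]\le C\|x\|^2\|z\|^2/m .
\]
\end{lemma}

\begin{proof}
Theorem~1.1 of \citet{oliveira2016} states the following for $m$ independent copies of an isotropic vector satisfying \eqref{eq:fourth}. If $m\ge81\kappa\{p+2\log(2/\delta)\}/\epsilon^2$, then $\lambda_{\min}(\mathbf X^T\mathbf X)\ge(1-\epsilon)m$ with probability at least $1-\delta$. Take $\epsilon=1/2$ and $\delta=0.01$ to get the first claim.

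Regress column $k$ of $\mathbf X$ on the other columns $\mathbf X_{-k}$, which are independent of it. Let $Q$ be the residual sum of squares and $\hat b$ the coefficient vector. Then
\[
W_{kk}=(m-p+1)/Q,\qquad W_{kl}=-W_{kk}\hat b_l\quad(l\ne k).
\]
On $\cE$, we have $Q\ge m/2$ and $\lambda_{\min}(\mathbf X_{-k}^T\mathbf X_{-k})\ge m/2$. Condition on any $\mathbf X_{-k}$ satisfying the latter bound. Then $Q$ is the quadratic form of a projection of rank $m-p+1$ in independent standardized variables. It has mean $m-p+1$ and variance at most $\kappa m$. Also, $\hat b_l$ has second moment $[(\mathbf X_{-k}^T\mathbf X_{-k})^{-1}]_{ll}\le2/m$. Hence
\[
\E[(W_{kk}-1)^2\mathbf 1_{\cE}]\le4\kappa/m,\qquad \E[W_{kl}^2\mathbf 1_{\cE}]\le8/m .
\]

Now write
\[
x^T(W-I)z=\sum_kx_kz_k(W_{kk}-1)+\sum_{k<l}(x_kz_l+x_lz_k)W_{kl}.
\]
By Minkowski's inequality, the first sum has second moment on $\cE$ at most $4\kappa\|x\|^2\|z\|^2/m$. Negating column $j$ preserves the law of $\mathbf X$ and the event $\cE$, and it negates exactly the off-diagonal entries of $W$ that have an index equal to $j$. So the variables $W_{kl}\mathbf 1_{\cE}$, $k<l$, are orthogonal. The second sum therefore has second moment on $\cE$ at most $16\|x\|^2\|z\|^2/m$.
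\end{proof}

\begin{lemma}\label{lem:resid}
Let $m\ge Cp$, $U\subseteq V\setminus\{v\}$, $x=x^{v|U}$ and $\hat x=A^T\hat r^{\,v|U}$. On $\cE$, we have $\|\hat x\|\le\sqrt2$, and $\hat x=Wx/\sqrt{x^TWx}$ if $U=V\setminus\{v\}$. On $\cE$ and outside an event of probability at most $0.01$,
\[
\|\hat x-x\|\le C\sqrt{(|U|+1)/m}\le1/2 .
\]
If in addition $U\subseteq\an(v)$, then $\hat x_v\ge x_v/2$ on the same event.
\end{lemma}

\begin{proof}
Let $q=|U|+1$. Let the columns of $O\in\R^{p\times q}$ be an orthonormal basis for the span of the rows of $A$ indexed by $U\cup\{v\}$. Write $x=Oe$. Within this span, the rows indexed by $U$ span the orthogonal complement of $x$. Up to scale, least squares therefore minimizes $\|\mathbf XOw\|^2$ subject to $e^Tw=1$. Solving this problem and standardizing gives
\[
\hat x=\frac{O\widetilde We}{(e^T\widetilde We)^{1/2}},\qquad
\widetilde W=(m-q+1)(O^T\mathbf X^T\mathbf XO)^{-1}.
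\]
This is the stated formula when $q=p$. On $\cE$, we have $\|\hat x\|^2\le\|\widetilde W\|\le2$.

By \eqref{eq:fourth}, $\E\|m^{-1}O^T\mathbf X^T\mathbf XOe-e\|^2\le\kappa q/m$. Also $m/(m-q+1)-1\le2q/m$. So on $\cE$, outside an event of probability at most $0.01$,
\[
\|\widetilde We-e\|\le2\|e-\widetilde W^{-1}e\|\le C\sqrt{q/m}.
\]
Since $m\ge Cp$, the bound on $\|\hat x-x\|$ follows.

Finally, $\hat x-(\hat x^Tx)x$ lies in the span of the rows indexed by $U$. If $U\subseteq\an(v)$, these rows vanish in coordinate $v$. Hence $\hat x_v=(\hat x^Tx)\,x_v\ge x_v/2$.
\end{proof}

\end{document}
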